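\documentclass[12pt]{article}
\usepackage{amsthm, amssymb, amsmath, fullpage}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}

\def\PP{\mathbb{P}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\fa{\mathfrak{a}}
\def\fm{\mathfrak{m}}
\def\fp{\mathfrak{p}}
\def\fq{\mathfrak{q}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ram}{ram}

\title{Double covers of alternating and symmetric groups\\
with boundedly many ramified primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that over every number field, every double cover of $A_n$ or $S_n$ with
$n \geq 29$ is the Galois group of infinitely many tame extensions in which at
most $C$ finite primes ramify. The constant $C$ is absolute: it depends neither
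on $n$ nor on the base field. The ramified primes may be taken outside any given
finite set. It follows that the Boston--Markin conjecture holds, up to an
absolute additive constant, for all finite central extensions of these
alternating groups. The proof rests on regular realizations of the double covers
with at most $49$ branch points. For $\widetilde{A}_n$, this goes beyond work of
Vila, who treats only certain $n$, and of Mestre, whose covers have a number of
branch points growing with $n$.
\end{abstract}

\section{Introduction and results}

Fix a number field $K$ and an integer $n \geq 29$. A \emph{prime} of $K$ always
means a finite place. A \emph{double cover} of a finite group is a nonsplit
central extension of it by $\ZZ/2\ZZ$. The alternating group $A_n$ has one
double cover $\widetilde{A}_n$, and the symmetric group $S_n$ has three, two of
which contain $\widetilde{A}_n$.

For a nontrivial finite group $G$, let $\ram(G)$ be the least number of places,
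counting the infinite place, which ramify in a Galois extension of $\QQ$ with
group $G$. Boston and Markin \cite{boston-markin} conjecture that
\[
\ram(G) = \max\{1, d(G^{\mathrm{ab}})\},
\]
where $d$ denotes the minimal number of generators. In particular, one place
should suffice for $A_n$, for $S_n$, and for their double covers. Results in
this direction are known for many $p$-groups \cite{kisilevsky-sonn} and for
various groups of small degree \cite{jones-roberts}. For $S_n$, Plans
\cite{plans-minimal} obtains one ramified prime under Schinzel's hypothesis,
while Bary-Soroker and Schlank \cite{bary-soroker-schlank} prove unconditionally
that $\ram(S_n) \leq 4$.

For the double covers, to our knowledge it has remained open whether $\ram(G)$
is even bounded as $n$ grows. We do not reach the conjectured value, but we
settle the question of boundedness, and we do so uniformly in the base field.

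\begin{theorem} \label{T:main}
Let $G$ be a double cover of $A_n$ or $S_n$, and let $S$ be a finite set of
primes of $K$. Then there are infinitely many tamely ramified Galois extensions
of $K$ with group $G$ which are unramified at the primes in $S$ and ramified at
no more than $C = 21000$ primes of $K$.
\end{theorem}

These extensions come from specializing a cover of the projective line. A prime
can ramify in a specialization because the parameter meets the branch locus
modulo that prime, or because the cover has bad reduction there. As in
\cite{bary-soroker-schlank}, a sieve bounds the number of primes of the first
kind in terms of the number of branch points. We therefore need the following
result, which is of independent interest.

\begin{theorem} \label{T:regular}
Every double cover of $A_n$ or $S_n$ is the Galois group of a regular extension
of the rational function field $K(s)$ with at most $49$ branch points over
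$\overline{K}$.
\end{theorem}

Both theorems are proved using a rational function $f$ of degree $n$ with
\begin{equation} \label{eq:derivative}
f'(x) = x^{k-1}(x-1) \frac{R(x)^2}{B(x)^2},
\end{equation}
where $R$ and $B$ have bounded degree. Almost all of the ramification of $f$ is
concentrated at $x=0$ and $x=\infty$, so $f$ has few branch points. Only two
ramification indices are even, so the obstruction to lifting to a double cover
can be computed from the poles of $f$. The main difficulty is that the order
$\kappa$ of the pole at infinity may have many prime factors, and we must
prevent all of them from ramifying. We do this by letting two conjugate simple
poles approach infinity locally at each such prime, so that $f$ is close to a
function with a tame pole of order $\kappa+2$.

Passing to quotients shows that Theorem~\ref{T:main} also holds for $A_n$ and
$S_n$. We obtain the following consequence over $\QQ$.

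\begin{cor} \label{C:central}
Every finite central extension $G$ of $A_n$ satisfies
$\ram(G) \leq d(G^{\mathrm{ab}}) + C + 2$.
\end{cor}
\begin{proof}
Let $Z$ be the center of $G$. The derived group $G'$ is $A_n$ or
$\widetilde{A}_n$, and $G = G'Z$. Hence $G$ is a quotient of $G' \times Z$, and
$d(Z) \leq d(G^{\mathrm{ab}})+1$. By Dirichlet's theorem, $Z$ is the Galois
group of a subfield of a cyclotomic field with at most $d(Z)$ ramified primes.
This field is linearly disjoint from any $G'$-extension because $G'$ is perfect.
Now apply Theorem~\ref{T:main} to $G'$, and count the infinite place.
\end{proof}

Double covers of $A_n$ and $S_n$ have been studied extensively as Galois groups,
starting from Serre's formula \cite{serre-witt} for the lifting obstruction in
terms of the trace form. Vila \cite{vila} realized $\widetilde{A}_n$ over $\QQ$
for $n \equiv 0,1 \pmod{8}$ and for certain other $n$. Mestre \cite{mestre} gave
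regular realizations of $\widetilde{A}_n$ for all $n$, Sonn \cite{sonn} treated
central extensions of $S_n$, and Plans \cite{plans-tame} obtained tame
realizations. For odd $n$, Mestre's covers have $n-1$ branch points, so sieving
their specializations only gives a bound which grows with $n$.

We take two ideas from Mestre: making a derivative a square through linear
conditions, and using inertia of odd order to control the obstruction. The
technique of integrating a prescribed derivative, fixing its parameters by
finitely many local conditions, and sieving over the fibers was used by Kedlaya
\cite{kedlaya} to produce squarefree discriminants.

\section{Construction of the rational function}

In this section, we construct $f$ and establish the four properties of it which
are used later. For a prime $v$ of $K$, let $\fm_v$ be the maximal ideal of the
valuation ring of $K_v$. Call a polynomial over $K_v$ \emph{unramified} if it is
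separable and its splitting field is unramified. By Krasner's lemma, this is an
open condition on polynomials of a fixed degree.

\begin{prop} \label{P:cover}
Let $S$ be a finite set of primes of $K$. There exist a prime $\fq \notin S$, an
element $c \in K^\times$, and coprime $A,B \in K[x]$ with $\deg A = n > \deg B$,
such that $f = A/B$ has the following properties.
\begin{enumerate}
\item[(i)]
The geometric monodromy group of $f$ is $S_n$. There are at most $25$ branch
points, and they include $0$, $c$ and $\infty$.
\item[(ii)]
Exactly two geometric points have even ramification index under $f$. One lies
over $0$ and the other over $c$.
\item[(iii)]
The Galois group of $K((1/t))$ acts on the roots of $A - tB$ through $A_n$, and
this action lifts to $\widetilde{A}_n$.
\item[(iv)]
For every prime $v \neq \fq$, there exists $t_v \in K_v^\times$ such that
$c/t_v \in 4\fm_v$ and $A - t_v B$ is unramified.
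\end{enumerate}
\end{prop}

We first choose the algebra generated by the poles so as to force (iii). We then
describe an open subset of an affine space parametrizing functions with such
poles, in which (i) and (ii) hold generically. Finally, we arrange (iv) by weak
approximation. Write
\[
n = \kappa + m, \qquad \kappa \equiv 1 \pmod{8}, \qquad 4 \leq m \leq 11.
\]
Since $n \geq 29$, we have $\kappa \geq 25$. Thus $k = \kappa - 1 - 2m$ is even
and at least $2$. Put
\[
w(x) = x^{k-1}(x-1).
\]

We begin with two standard facts.

\begin{lemma} \label{L:dirichlet}
Let $T$ be a finite set of places of $K$ containing the infinite places, and let
$a_v \in K_v^\times$ for $v \in T$. Then there exist $a \in K^\times$ and a prime
$\fq \notin T$ such that $a/a_v$ is a square in $K_v$ for $v \in T$, and $a$ is a
unit outside $T \cup \{\fq\}$.
\end{lemma}
\begin{proof}
By weak approximation, choose $b \in K^\times$ in the prescribed square classes.
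Let $\mathfrak{b}$ be the part of the fractional ideal $(b)$ prime to $T$. Choose
a modulus supported on $T$ such that elements congruent to $1$ are squares at
all places of $T$. The ray class of $\mathfrak{b}$ contains a prime
$\fq \notin T$, so $\fq = b' \mathfrak{b}$ with $b'$ congruent to $1$. Take
$a = bb'$.
\end{proof}

\begin{lemma} \label{L:infinity}
Let $F$ be a field of characteristic zero. Let $P,Q \in F[x]$ be coprime with $Q$
separable, and suppose that $P/Q$ has leading term $\lambda x^e$ at infinity,
with $e \geq 1$. Then over $F((1/t))$, the polynomials
\[
P(x) - tQ(x) \qquad \mbox{and} \qquad (x^e - t/\lambda)\, Q(x)
\]
define isomorphic \'etale algebras. If $F = K_v$, the same holds over $K_v$ for
every $t \in K_v$ with $|t|_v$ sufficiently large. In particular, if $v \nmid e$
and $Q$ is unramified, then $P - tQ$ is unramified for some $t \in K_v$ with
$|t|_v$ as large as we wish.
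\end{lemma}
\begin{proof}
We may write $P/Q = \lambda y^e$ with $y = x + a_0 + a_1x^{-1} + \cdots$ in
$F((1/x))$. Near each root of $Q$, the function $Q/P$ is a local coordinate.
Inverting these series gives a Galois-equivariant bijection between the roots of
the two polynomials. Over $K_v$, the series involved converge near the poles.
For the last assertion, take $t = \lambda \tau^e$ with $|\tau|_v$ large, and
note that $x^e - 1$ is unramified.
\end{proof}

Apply Lemma~\ref{L:dirichlet} to the set consisting of $S$, the infinite places,
and the primes dividing $2\kappa$. Take $a_v = -2\kappa$ for $v \mid \kappa$, and
$a_v = 1$ at the other places of this set. Call the resulting element $\delta$
and the resulting prime $\fq$. Define \'etale $K$-algebras
\[
E_0 = K[y]/(y^2 - \delta), \qquad
E_1 = K[y]/(y^2 - \kappa\delta) \times K^{m-4}, \qquad
E = E_0 \times E_1.
\]
The algebra $E$ has degree $m$. It is unramified at every prime not dividing
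$\kappa\fq$; at primes above $2$, this holds because $\kappa$ and $\delta$ are
local squares. At a prime dividing $\kappa$, the element $\kappa\delta$ is in the
square class of the unit $-2$, so $E_1$ is unramified there as well.

\begin{lemma} \label{L:trace}
Put $F = K((1/t))$. For any $\tau \in F^\times$, the permutation representation
attached to the algebra $F[y]/(y^\kappa - \tau) \times (E \otimes_K F)$ has image
in $A_n$ and lifts to $\widetilde{A}_n$.
\end{lemma}
\begin{proof}
The trace form of this algebra is the orthogonal sum of $(\kappa-1)/2$
hyperbolic planes and
\[
\langle \kappa \rangle \perp \langle 2, 2\delta \rangle \perp
\langle 2, 2\kappa\delta \rangle \perp \langle 1, \dots, 1 \rangle.
\]
The number of hyperbolic planes is divisible by $4$, so they contribute nothing
to the Stiefel--Whitney classes $w_1$ and $w_2$. Also
$\langle 2,2 \rangle \cong \langle 1,1 \rangle$. Hence $w_1$ and $w_2$ are those
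of $\langle \kappa, 2\delta, 2\kappa\delta \rangle$. In particular, the
discriminant is a square, and the image lies in $A_n$.

For an \'etale algebra of square discriminant, Serre's formula
\cite{serre-witt} says that the obstruction to lifting to $\widetilde{A}_n$ is
$w_2$ of the trace form. Using $(2,-1) = 0$, we find that this is the image of
the class
\[
(\kappa, 2\delta) + (\kappa\delta, -1) \in \Br(K).
\]
At the infinite places and the primes above $2$, this class vanishes because
$\kappa$ and $\delta$ are squares. At a prime dividing $\kappa$, it equals
$(\kappa,-\kappa) + (-2,-1) = 0$. At any other prime except $\fq$, the residue
characteristic is odd and all entries have even valuation, so it vanishes again.
By reciprocity it also vanishes at $\fq$. It is therefore zero in $\Br(K)$.
\end{proof}

We next describe the parameter space. We use repeatedly the following identity:
if $b$ is a simple root of a polynomial $Q$, and $\phi$ is regular at $b$, then
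\begin{equation} \label{eq:residue}
\operatorname{Res}_{x=b} \frac{\phi}{Q^2}\,dx =
\frac{\phi'(b) Q'(b) - \phi(b) Q''(b)}{Q'(b)^3}.
\end{equation}
View $E$ as an affine space over $K$, and for a point $\beta$ of it, let $B$ be
the characteristic polynomial of $\beta$. Let $V$ be the variety of pairs
$(\beta,R)$ in which $B$ is separable and prime to $x(x-1)$, the polynomial $R$
is monic of degree $2m$, and
\begin{equation} \label{eq:linear}
2R'B' + R \left( \frac{w'}{w} B' - B'' \right) \equiv 0 \pmod{B}.
\end{equation}
A monic polynomial of degree $2m$ is freely and uniquely specified by its values
and first derivatives at the roots of $B$. Condition \eqref{eq:linear}
determines the derivatives in terms of the values. Thus
$(\beta,R) \mapsto (\beta,R(\beta))$ identifies $V$ with a nonempty open subset
of the affine space $E \times E$.

By \eqref{eq:residue}, the differential $wR^2B^{-2}\,dx$ has no residues. There
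is consequently a unique rational function $f$ satisfying \eqref{eq:derivative}
and $f(0) = 0$. It has leading term $x^\kappa/\kappa$ at infinity, and at worst
simple poles at the roots of $B$. So $A = Bf$ is a polynomial of degree $n$. By
expanding at $x=0$, we see that the coefficients of $A$ are regular functions on
$V$. The same is then true of $c = f(1)$.

\begin{lemma} \label{L:generic}
There is a nonempty Zariski open subset $V^\circ$ of $V$ on which $A$ and $B$ are
coprime, $c \neq 0$, and conditions (i) and (ii) of Proposition~\ref{P:cover}
hold.
\end{lemma}
\begin{proof}
Define $V^\circ$ by the following conditions: $R$ is prime to $B$; the polynomial
$B'$ is separable and prime to $x(x-1)$; and $R(1)$ and $c$ are nonzero. Each of
the first two holds somewhere on $V$, by our description of $V$. The third holds
at $R = B^2$, where $c = 1/(k+1) - 1/k$. Since $V$ is irreducible, $V^\circ$ is
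nonempty.

On $V^\circ$, every root of $B$ is a simple pole of $f$, so $A$ and $B$ are
coprime. The critical points are $0$, $1$, $\infty$ and the roots of $R$, so
there are at most $2m+3 \leq 25$ branch points. All poles have odd order, and
$f'$ vanishes to odd order only at $0$ and $1$. This proves (ii). The
ramification index at $1$ is exactly $2$, so some power of a generator of inertia
over $c$ is a transposition.

A primitive permutation group containing a transposition is the full symmetric
group. It thus remains to rule out a decomposition $f = f_1 \circ f_2$ over
$\overline{K}$ with both degrees at least $2$. We may assume that
$f_2(\infty) = \infty$. Since $\kappa > n/2 \geq \deg f_2$, the function $f_1$
has a multiple pole at infinity. Every pole of $f_2$ is then a multiple pole of
$f$, so $f_2$ is a polynomial. The finite poles of $f$ are simple and form a union
of fibers of $f_2$, so $B$ is a polynomial in $f_2$. Hence $f_2'$ divides $B'$.
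Any root of $f_2'$ is therefore simple and different from $0$ and $1$. At such a
root $f$ has even ramification index, contradicting (ii).
\end{proof}

For primes not dividing $\kappa\fq$, condition (iv) will follow from
Lemma~\ref{L:infinity}. The primes dividing $\kappa$ are handled by the following
degeneration, which is the reason for our choice of $\delta$.

\begin{lemma} \label{L:local}
Let $v$ be a prime dividing $\kappa$. Then there exist a point of $V(K_v)$ and
$t_v \in K_v$ such that $|c|_v < |t_v|_v$ and $A - t_vB$ is unramified.
\end{lemma}
\begin{proof}
Fix a monic polynomial $B_1$ of degree $m-2$, prime to $x(x-1)$, which defines
$E_1$. We introduce a parameter $\epsilon \in K_v$, an unknown monic polynomial
$R_1$ of degree $2m-1$, and an unknown quadratic $B_0(y) = y^2 + b_1y + b_0$. Put
\[
g(x) = \frac{w(x) R_1(x)^2}{B_1(x)^2}, \qquad
j(y) = \frac{(y-1)^2}{B_0(y)^2}, \qquad
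g_\epsilon(y) = \epsilon^{\kappa+1} g(y/\epsilon).
\]
Since $g$ has leading term $x^{\kappa+1}$, the function $g_\epsilon(y)$ is
regular at $\epsilon = 0$ for $y \neq 0$, with value $y^{\kappa+1}$. For
$\epsilon \neq 0$, we will take
\[
B(x) = \epsilon^{-2} B_0(\epsilon x) B_1(x), \qquad
R(x) = (x - \epsilon^{-1}) R_1(x),
\]
so that $wR^2/B^2 = \epsilon^2 g(x) j(\epsilon x)$. Suppose that $B$ is separable
and prime to $wR$. By \eqref{eq:residue}, applied in the coordinates $x$ and
$y = \epsilon x$ respectively, condition \eqref{eq:linear} is then equivalent to
the two congruences
\begin{align}
2R_1'B_1' + R_1 \left( \Bigl( \frac{w'}{w} +
\epsilon \frac{j'(\epsilon x)}{j(\epsilon x)} \Bigr) B_1' - B_1'' \right)
&\equiv 0 \pmod{B_1}, \label{eq:inner} \\
y(y-1) \left( \Bigl( \frac{g_\epsilon'}{g_\epsilon} + \frac{2}{y-1} \Bigr) B_0'
- B_0'' \right) &\equiv 0 \pmod{B_0}. \label{eq:outer}
\end{align}

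We first solve these at $\epsilon = 0$. There, the left side of \eqref{eq:inner}
does not involve $B_0$. It is a surjective affine-linear function of $R_1$ with
values in $K_v[x]/(B_1)$, since $R_1$ may be prescribed arbitrarily modulo
$B_1^2$. Choose a solution with $R_1 \equiv 1 \pmod{B_1}$. The left side of
\eqref{eq:outer} does not involve $R_1$, and its remainder modulo $B_0$ is
\[
-\bigl( (\kappa+1) b_1 + 2\kappa \bigr) y
- \bigl( (\kappa+1) b_1 + 2(\kappa+2) b_0 \bigr).
\]
This is an invertible affine-linear function of $(b_1,b_0)$. It vanishes at
$b_1 = -2\kappa/(\kappa+1)$, $b_0 = \kappa/(\kappa+2)$, and at this point
\[
B_0(0) \neq 0, \qquad
B_0(1) = \frac{2}{(\kappa+1)(\kappa+2)} \neq 0, \qquad
b_1^2 - 4b_0 = \frac{-4\kappa}{(\kappa+1)^2(\kappa+2)}.
\]
Since $v$ is odd and divides $\kappa$, the element $(\kappa+2)/2$ is a square in
$K_v$. So the discriminant of $B_0$ is in the square class of $-2\kappa$, which
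is that of $\delta$. That is, $B_0$ defines the algebra $E_0 \otimes K_v$.

Near this solution, the remainders in \eqref{eq:inner} and \eqref{eq:outer} are
analytic functions of $(\epsilon,R_1,B_0)$. We have just seen that their
derivative with respect to $(R_1,B_0)$ is surjective. By the implicit function
theorem over $K_v$, the solution extends continuously to all small $\epsilon$.
For small $\epsilon \neq 0$, the polynomial $B$ is separable, prime to $wR$, and
defines $E \otimes K_v$. We thus obtain a point of $V(K_v)$, and with it a
function $f = A/B$.

To find an unramified fiber, put
\[
h_\epsilon = b_0^2 \epsilon^{-2} f, \qquad
Q_\epsilon(x) = b_0^{-1} B_0(\epsilon x) B_1(x).
\]
Then $h_\epsilon(0) = 0$ and $h_\epsilon' = b_0^2\, g(x) j(\epsilon x)$. As
$\epsilon \to 0$, the Taylor coefficients of $h_\epsilon$ at $x=0$ converge to
those of $h_0$, the primitive of the limit of $g$ with $h_0(0)=0$. By
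\eqref{eq:inner}, the function $h_0$ is rational. It has simple poles at the
roots of $B_1$, and a pole of order $\kappa+2$ at infinity. Since
$v \nmid \kappa+2$ and $B_1$ is unramified at $v$, Lemma~\ref{L:infinity}
provides $\tau \in K_v$ with $|\tau|_v > |h_0(1)|_v$ such that $B_1(h_0 - \tau)$
is unramified. This polynomial has degree $(m-2) + (\kappa+2) = n$.

Now $Q_\epsilon (h_\epsilon - \tau)$ is a nonzero constant multiple of
$A - t_vB$, where $t_v = \epsilon^2 \tau/b_0^2$. It is thus a polynomial of
degree $n$, and it converges coefficientwise to $B_1(h_0-\tau)$. For small
$\epsilon \neq 0$, it is therefore unramified, and moreover
$|c/t_v|_v = |h_\epsilon(1)/\tau|_v < 1$.
\end{proof}

We can now assemble these pieces.

\begin{proof}[Proof of Proposition~\ref{P:cover}]
For each $v \mid \kappa$, fix $t_v$ as in Lemma~\ref{L:local}. The conclusion of
that lemma holds on a nonempty open subset of $V(K_v)$. Since $V$ is open in an
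affine space, weak approximation gives a point of $V^\circ(K)$ lying in all of
these subsets. Let $f = A/B$ be the corresponding function.

Conditions (i) and (ii) hold by Lemma~\ref{L:generic}. Since $B$ defines $E$,
condition (iii) follows from Lemmas~\ref{L:infinity} and~\ref{L:trace}. For
$v \mid \kappa$, condition (iv) holds by construction, because $4$ is a unit at
$v$. For $v \nmid \kappa\fq$, the polynomial $B$ is unramified, so (iv) follows
from Lemma~\ref{L:infinity}.
\end{proof}

\section{Controlling the obstruction and the ramification}

For the rest of the proof, let $G$ be a double cover of
$\Gamma \in \{A_n,S_n\}$. Choose $\gamma \in H^2(S_n,\ZZ/2\ZZ)$ whose
restriction to $\Gamma$ is the class of $G$. Enlarge $S$ to contain all primes
dividing $n!$, so that any $G$-extension unramified at $S$ is tame. Take
$\fq$, $c$ and $f = A/B$ as in Proposition~\ref{P:cover}.

Let $W$ be the complement of the branch locus of $f$ in the projective line with
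coordinate $t$. Pulling back $\gamma$ along the monodromy representation
$\pi_1(W) \to S_n$ gives a class $\alpha \in \Br(W)[2]$. For a point of $W$ over
any field $F \supseteq K$, the value of $\alpha$ in
$\Br(F)[2] = H^2(F,\ZZ/2\ZZ)$ is the obstruction to lifting the Galois action on
the fiber through the extension defined by $\gamma$.

\begin{lemma} \label{L:obstruction}
Put $u = 1 - c/t$. The discriminant $\Delta(t)$ of $A - tB$ is $u$ times a square
in $K(t)$. Moreover, there is a nonzero $r \in \mathcal{O}_K$ such that
$\alpha = (r,u)$ in $\Br(W)$.
\end{lemma}
\begin{proof}
By (ii), inertia is generated by an odd permutation exactly over $0$ and $c$.
Hence $\Delta/u$ has even valuation everywhere, and is a constant times a square.
In $K((1/t))$, both $u$ and $\Delta$ are squares, the latter by (iii). So the
constant is a square in $K$.

At any closed point of $\PP^1$ other than $0$ and $c$, the inertia group $I$ has
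odd order by (ii). If $J$ is the decomposition group, then inflation
$H^2(J/I,\ZZ/2\ZZ) \to H^2(J,\ZZ/2\ZZ)$ is an isomorphism. Thus $\alpha$ has
trivial residue at such a point. Let $r \in \mathcal{O}_K$ represent the residue
of $\alpha$ at $c$, an element of $K^\times/K^{\times 2}$. Then $\alpha - (r,u)$
has trivial residues on the affine line $\PP^1 \setminus \{0\}$. By Faddeev's
exact sequence \cite[\S 6.4]{gille-szamuely}, it comes from $\Br(K)$.

We compute this constant class over $K((1/t))$, using that $\Br(K)$ injects into
$\Br(K((1/t)))$. There $(r,u)$ vanishes because $u$ is a square. The restriction
of $\gamma$ to $A_n$ is either zero or the class of $\widetilde{A}_n$, so
$\alpha$ vanishes by (iii). Hence $\alpha = (r,u)$ in $\Br(K(t))$, and so also in
its subgroup $\Br(W)$.
\end{proof}

We remove the obstruction by a change of variable of degree at most $2$. Put
$r_0 = r$ if $\Gamma = S_n$, and $r_0 = 0$ if $\Gamma = A_n$. Set
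\begin{equation} \label{eq:substitution}
u(s) = (1+s)^2 - r_0 s^2, \qquad t(s) = \frac{c}{1 - u(s)}.
\end{equation}
If $r_0 = 0$, then $K(s) = K(t)(\sqrt{\Delta})$ is the fixed field of $A_n$. If
$r_0 \neq 0$, then $u(s)$ is not a square in $\overline{K}(s)$. In this case the
geometric Galois group of $A - t(s)B$ has index at most $2$ in $S_n$ and is not
$A_n$. In both cases, the splitting field of $A - t(s)B$ is therefore a regular
extension of $K(s)$ with group $\Gamma$. Since $u(s)$ is a norm from
$K(s)[y]/(y^2-r)$, Lemma~\ref{L:obstruction} shows that the obstruction to
lifting to $G$ vanishes. This holds both over $K(s)$ and at every $s \in K$ with
$t(s) \in W$.

Let $H \in K[s]$ be the monic separable polynomial whose roots are the finite
values of $s$ for which $t(s)$ is a branch point of $f$. No finite $s$ has
$t(s) = 0$, so (i) gives
\[
\deg H \leq 2 \cdot 24 = 48.
\]

\begin{proof}[Proof of Theorem~\ref{T:regular}]
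Choose a lift to $G$ of the representation of the Galois group of $K(s)$ onto
$\Gamma$. At a finite closed point not dividing $H$, the image of inertia lies in
the central subgroup $\ZZ/2\ZZ$. Twist the lift by the quadratic character
attached to the product of the monic irreducible polynomials defining those
points at which this image is nontrivial. The new lift is ramified only at roots
of $H$ and at infinity, hence at no more than $49$ points. The image of the
Galois group of $\overline{K}(s)$ maps onto $\Gamma$. It is all of $G$ because
the extension is nonsplit. This gives the required regular extension.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
For $s \in K$ with $H(s) \neq 0$, let
$\rho_s \colon \Gal(\overline{K}/K) \to \Gamma$ be the specialized
representation. We first list local conditions on $s$.

Let $v \neq \fq$ be a prime, and take $t_v$ as in (iv). On putting $s = 2\sigma$,
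the equation $t(s) = t_v$ becomes
\[
\sigma + (1-r_0)\sigma^2 = -\frac{c}{4t_v} \in \fm_v,
\]
which has a solution in $K_v$ by Hensel's lemma. There is thus a nonempty open
set $\Omega_v \subseteq K_v$ such that $\rho_s$ is unramified at $v$ whenever
$s \in \Omega_v$. Put $\Omega_\fq = K_\fq$.

Since our $\Gamma$-extension of $K(s)$ is regular, the Chebotarev theorem for
function fields applies to its reductions. For every conjugacy class of $\Gamma$
and every prime $v$ of sufficiently large norm, it gives a residue class of $s$
modulo $v$ on which $\rho_s$ is unramified at $v$, with Frobenius in the given
conjugacy class. Choose distinct such primes outside $S \cup \{\fq\}$, one for
each conjugacy class. At these auxiliary primes, replace $\Omega_v$ by the
residue class just described. No proper subgroup of a finite group meets every
conjugacy class, so these conditions force $\rho_s$ to be surjective.

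Let $T$ be the set of primes of $K$ lying over rational primes less than a large
number $P_0$. We take $P_0$ so large that $T$ contains $S$, $\fq$ and the
auxiliary primes, and that Lemma~\ref{L:sieve} below applies. Write
$\mathcal{O}_T$ for the ring of elements of $K$ integral outside $T$. We may also
assume that $A$, $B$ and $H$ have coefficients in $\mathcal{O}_T$, that the
leading coefficient of $A$ is a unit there, and that
\[
t(s),\ \Delta(t(s))^{\pm 1} \in \mathcal{O}_T[s, 1/H(s)].
\]
Then for $s \in \mathcal{O}_T$, a prime outside $T$ can ramify in $\rho_s$ only
if it divides $H(s)$. By Lemma~\ref{L:sieve}, there exists $s \in \mathcal{O}_T$
lying in $\Omega_v$ for all $v \in T$, such that $H(s)$ is nonzero and has at
most $20832$ prime factors outside $T$. The representation $\rho = \rho_s$ is
surjective and unramified at $S$. Allowing for $\fq$, it is ramified at no more
than $20833$ primes.

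Since the obstruction vanishes, $\rho$ has a lift $\tilde{\rho}$ to $G$. Let $T'$
consist of $S$, the infinite places, and the primes at which $\tilde{\rho}$ is
ramified. Suppose that $v \in T'$ is a prime at which $\rho$ is unramified.
Lifting the image of Frobenius gives an unramified lift of the restriction of
$\rho$ to the Galois group of $K_v$. This lift differs from $\tilde{\rho}$ by the
quadratic character of some $a_v \in K_v^\times$. Put $a_v = 1$ at the other
places of $T'$. Apply Lemma~\ref{L:dirichlet} to obtain $a \in K^\times$ and a
prime $\fq' \notin T'$, and twist $\tilde{\rho}$ by the quadratic character of
$a$. Since $T'$ contains the primes above $2$, the new lift is ramified only at
$\fq'$ and at the primes where $\rho$ is ramified. It is surjective because the
extension is nonsplit. We have produced a $G$-extension which is unramified at
$S$, hence tame, and which has at most $20834$ ramified primes.

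Finally, given finitely many such extensions, we may choose the auxiliary primes
to split completely in all of them. The resulting extension is different from
each of the given ones, so there are infinitely many.
\end{proof}

It remains to supply the sieve. This is a standard almost-prime argument, which
we include to show that the bound does not depend on $K$.

\begin{lemma} \label{L:sieve}
Let $H \in K[s]$ be monic of degree at most $48$. Let $P_0$ be sufficiently large
in terms of $K$ and $H$, and let $T$ be the set of primes of $K$ over rational
primes less than $P_0$. For $v \in T$, let $\Omega_v \subseteq K_v$ be a nonempty
open set. Then there exists $s \in \mathcal{O}_T$ lying in every $\Omega_v$, such
that $H(s)$ is nonzero and is divisible by at most $20832$ primes outside $T$.
\end{lemma}
\begin{proof}
By strong approximation, there exist $s_0 \in \mathcal{O}_T$ and a positive
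integer $M$, composed of primes less than $P_0$, such that
$s_0 + M\mathcal{O}_K \subseteq \Omega_v$ for all $v \in T$. Put $e = [K:\QQ]$.
For a large integer $X$, let $y$ run over the $Y = X^e$ elements of
$\mathcal{O}_K$ whose coordinates in a fixed integral basis lie in $[0,X)$.
Implied constants below may depend on everything except $X$.

For a rational prime $p \geq P_0$, say that $y$ is \emph{bad at $p$} if some
prime above $p$ divides $H(s_0+My)$. The density of such $y$ is
\[
\theta(p) = 1 - \prod_{\fp \mid p} \left( 1 - \frac{\nu(\fp)}{N\fp} \right),
\]
where $\nu(\fp) \leq 48$ is the number of roots of $H$ modulo $\fp$. For
$p < P_0$, declare that no $y$ is bad, and put $\theta(p) = 0$. By Mertens'
theorem for $K$, once $P_0$ is large enough we have
\begin{equation} \label{eq:dimension}
\prod_{z' \leq p < z} (1 - \theta(p))^{-1} \leq
1.1 \left( \frac{\log z}{\log z'} \right)^{48} \qquad (2 \leq z' < z).
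\end{equation}

For squarefree $\ell \leq Y$, write the number of $y$ which are bad at every
$p \mid \ell$ as $Y \prod_{p \mid \ell} \theta(p) + r_\ell$. By
inclusion--exclusion, this number is a signed sum of at most
$49^{e\omega(\ell)}$ counts of elements in a residue class modulo an ideal $\fa$
with $N\fa \geq \ell$. All successive minima of the lattice $\fa$ are comparable
to $(N\fa)^{1/e}$, so each count is
$Y/N\fa + O(1 + (Y/N\fa)^{1-1/e})$. Put $z = Y^{1/434}$ and $D = z^{433}$. Then
for every $\eta > 0$,
\[
\sum_{\ell < D} |r_\ell| \ll
\sum_{\ell < D} 49^{e\omega(\ell)} (Y/\ell)^{1-1/e}
\ll Y^{1 - 1/(434e) + \eta}.
\]

We apply the fundamental lemma of the sieve
\cite[Theorem~6.9]{friedlander-iwaniec} in dimension $48$, with
$\log D/\log z = 9 \cdot 48 + 1$. Under \eqref{eq:dimension}, it says that the
number of $y$ which are bad at no $p < z$ is at least
\[
\bigl( 1 - 1.1^{10} \exp(-1) \bigr)\, Y \prod_{p<z} (1 - \theta(p))
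- \sum_{\ell < D} |r_\ell|.
\]
The first factor is positive, so this number is $\gg Y/(\log Y)^{48}$. At most
$48$ of these $y$ have $H(s_0+My) = 0$. For any of the others, every prime
outside $T$ dividing $H(s_0+My)$ has norm at least $z$, while the product of
these norms is $O(Y^{48})$. For large $X$, there are therefore at most
$48 \cdot 434 = 20832$ such primes.
\end{proof}

\section{Further remarks}

The value of $C$ reflects our use of a simple sieve, and a weighted sieve should
reduce it considerably. The conjectured value is a different matter: reaching it
through our family would require far finer control of the values of $H$ than
sieve methods provide. The Boston--Markin conjecture for these groups remains
open.

The hypothesis $n \geq 29$ arises from taking $\deg R = 2m$, which keeps the
linear system \eqref{eq:linear} of full rank. Over $\QQ$, the finitely many
double covers with $4 \leq n \leq 28$ are Galois groups by \cite{mestre} and
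\cite{sonn}. Hence $\ram(G)$ is bounded over the double covers of $A_n$ and $S_n$
for all $n \geq 4$.

It would be interesting to keep the real places unramified as well. Our function
cannot do this for large $n$. Indeed, $f$ has only boundedly many distinct
critical points and poles, so by Rolle's theorem each real fiber has only
boundedly many real points.

\end{document}
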